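\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\Tu}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\title{The Vlasov-Poisson system with massless electrons on the torus:\\ global solutions without moments, and blow-up in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffin-Pickering and Iacobelli proved that the Vlasov-Poisson system with massless electrons (VPME) is globally well-posed on $\TT^d$, $d=2,3$, for data with pointwise decay in velocity and a finite moment of order larger than $d(d-1)$. We show that the moment hypothesis can be removed: a bounded, integrable, radially decreasing majorant is enough, even when the energy is infinite. We then show that the restriction on the dimension cannot be removed. For every $k$, in all sufficiently high dimensions, there is a compactly supported $C^k$ datum whose solution has unbounded density in finite time.
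\end{abstract}

\section{Introduction}

In a plasma the electrons are much lighter than the ions. When the ions are the object of study, it is customary to suppose that the electrons are in thermal equilibrium with the electrostatic potential $U$, so that their density is $e^U$. The ion distribution $f(t,x,v)$, with $(x,v)\in\TT^d\times\RR^d$, then solves
\begin{equation}\label{vpme}
(VPME)\quad
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\\
E=-\nabla U,\qquad \Delta U=e^U-\rho,\qquad \rho=\int f\,dv,\\
f|_{t=0}=f_0\ge0,\qquad \iint f_0\,dx\,dv=1.
\end{cases}
\end{equation}

For the classical Vlasov-Poisson system, in which $e^U$ is replaced by a constant, the three-dimensional theory goes back to Pfaffelmoser \cite{Pf}, Lions and Perthame \cite{LP}, and Batt and Rein \cite{BR}. Loeper \cite{Loep} proved uniqueness of solutions with bounded density. On $\TT^3$, moments were propagated above order $14/3$ by Pallard \cite{Pal}, above order $3$ by Chen and Chen \cite{CC}, and recently above order $2$ by Wang \cite{Wang}, who used Serre's compensated integrability \cite{Serre}. These periodic results all require finite energy. Katriadakis \cite{Kat} used a localised form of Serre's inequality to obtain global solutions of the four-dimensional repulsive system. For attractive forces, blow-up in dimension $d\ge4$ is due to Horst \cite{Horst}. For repulsive forces, Ben-Artzi, Calogero and Pankavich \cite{BCP} constructed solutions whose density becomes arbitrarily large but stays finite.

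\paragraph{The system for ions.}
Weak solutions of VPME were constructed by Bouchut \cite{Bou}, and Lagrangian solutions for rough data by Choi, Koo and Song \cite{CKS}. Global well-posedness on the torus is the main theorem of Griffin-Pickering and Iacobelli \cite[Theorem 2.1]{GPI}; see \cite{GPI2,CI} for other domains. That theorem gives a unique global solution with bounded density if $d=2,3$ and
\begin{equation}\label{old}
f_0\le \frac{C_0}{1+|v|^{k_0}}\ \text{ for some }k_0>d,\qquad
\iint|v|^{m_0}f_0<\infty\ \text{ for some }m_0>d(d-1).
\end{equation}

We ask whether the moment in \eqref{old} is needed, and whether the dimension matters. There is a reason to hope that neither does. The electrons screen the ions so strongly that, in every dimension, $\|U\|_\infty$ grows at most logarithmically with $\|\rho\|_\infty$. We use this fact to remove the moment hypothesis completely for $d=2,3$. The hope of a theorem valid in every dimension is, however, false. A potential well of bounded depth can still accelerate ions if it is curved and contracts, and in high dimension this process can feed itself infinitely often in finite time. We know of no published example of blow-up for \eqref{vpme}.

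\section{Results and Outline}

\subsection{Main Results}

A \emph{bounded density solution} on a time interval $I$ is a distributional solution $f\in C(I;\mathcal P(\TT^d\times\RR^d))$ with $\rho\in L^\infty_{\rm loc}(I;L^\infty(\TT^d))$.

\begin{thm}[Well-posedness without moments]\label{thm:global}
Let $d=2,3$. Let $g:[0,\infty)\to[0,\infty)$ be bounded and nonincreasing, with $\int_{\RR^d}g(|v|)\,dv<\infty$. For every probability density $f_0\le g(|v|)$, the system \eqref{vpme} has a unique bounded density solution on $[0,\infty)$. For every $T>0$,
\begin{equation}\label{bound}
\sup_{t\le T}\big(\|\rho(t)\|_\infty+\|E(t)\|_\infty\big)\le C(T,g).
\end{equation}
\end{thm}

\begin{remark}
The first condition in \eqref{old} is a special case, and $f_0$ need not have any finite moment of positive order. By \eqref{bound}, compact support and all initially finite moments are propagated. The integrability of $g$ is necessary: otherwise there are probability densities $g(|v|)\one_{|v|\le R(x)}$ whose spatial density is already unbounded.
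\end{remark}

\begin{thm}[Blow-up in high dimension]\label{thm:blow}
For every integer $k\ge2$ there is $d_0$ with the following property. If $d\ge d_0$, there are a probability density $f_0\in C_c^k(\TT^d\times\RR^d)$, a time $T_*<\infty$ and a classical solution $f$ of \eqref{vpme} on $[0,T_*)$, compactly supported on compact subintervals, such that
\[
\sup_{t<T_*}\|f(t)\|_{C^k}<\infty,\qquad \limsup_{t\uparrow T_*}\|\rho(t)\|_\infty=\infty .
\]
No bounded density solution with datum $f_0$ exists on $[0,T_*]$.
\end{thm}

\begin{remark}
This datum satisfies \eqref{old} for all $k_0$ and $m_0$. The number $d_0$ given by the proof is very large. We make no claim for $4\le d<d_0$, nor for $C^\infty$ data in a fixed dimension.
\end{remark}

\subsection{Strategy}

\subsubsection{The electric field and uniqueness}
In Section \ref{sec:field} we prove the logarithmic bound on $U$. It implies that, up to a logarithm, $E$ is as integrable as $\sqrt\rho$. In Section \ref{sec:unique} we check that the uniqueness argument of \cite{Loep,GPI} applies in every dimension.

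\subsubsection{Removing the moments}
In Section \ref{sec:global} we sort the particles by the total impulse they receive. Those whose impulse is small compared with their initial speed have bounded density. To the other groups we apply Serre's inequality, following \cite{Wang,Kat}. Screening makes the first moment of the impulse obey a linear Gronwall inequality, and this takes the place of conservation of energy.

\subsubsection{The acceleration cascade}
Section \ref{sec:blow} proves Theorem \ref{thm:blow} with $d=3m$. A generation of ions of speed $Q$ streams through a thin neighbourhood of a contracting product of $m$ circles. We arrange that its density has a local minimum on these circles. Screening gives $U\approx\log\rho$ there, so the minimum is a potential well. Slow ions trapped in the well conserve their angular momenta and reach speed $Q^{9/8}$. They form the next generation, and stream through a much smaller product of circles. Since $m$ is large, each generation has negligible density except while it makes its own well.

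The closest construction we know is that of Huang, Wu and Xiong \cite{HWX}, where a sequence of fast beams acts on slow packets to produce non-uniqueness for the three-dimensional Vlasov-Poisson system. There the beams are part of the initial datum. Here each beam has to be produced by the previous one.

\subsubsection{Remarks on notation}
We identify $\TT^d$ with $[-\frac12,\frac12)^d$. Constants $C,c>0$ may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. We write $G$ for a Green function with $-\Delta G=\delta_0-1$, normalised so that $G\ge0$. For $d\ge3$ it satisfies $G\le C|x|^{2-d}$ and $|\nabla G|\le C|x|^{1-d}$. Standard elliptic estimates are taken from \cite{GT}.

\section{Properties of the Electric Field}\label{sec:field}

In this section $d\ge2$ is arbitrary. For a bounded probability density $\rho$, the equation $-\Delta U+e^U=\rho$ has a unique solution, which lies in $W^{2,q}$ for all $q<\infty$ \cite[Proposition 3.5]{GPI}. The operator $-\Delta U+e^U$ obeys the comparison principle, as one sees by testing with the positive part of a difference.

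\begin{lem}[Screening]\label{lem:screen}
Let $M=\|\rho\|_\infty$ and $1<q\le\infty$. Then $\|e^U\|_q\le\|\rho\|_q$, and
\begin{equation}\label{screen}
-C-\log M\le U\le\log M,\qquad \|E\|_{2q}^2\le C_q(1+\log M)\|\rho\|_q .
\end{equation}
\end{lem}

\begin{proof}
Comparison gives $U\le\log M$. Testing with $e^{(q-1)U}$ gives $\|e^U\|_q\le\|\rho\|_q$ for finite $q$.

Put $V=\min(U+\log 2M,0)$, and let $\bar V$ be its mean. By Kato's inequality $\Delta V\le1/(2M)$. Since $V-\bar V=G*(-\Delta V)$, the function $V-\bar V+\|G\|_1/(2M)$ is nonnegative, and its mean is $\|G\|_1/(2M)$. Because $\int e^U=1$, the set $\{e^U\ge1/2\}$ has measure at least $1/(2M)$, and $V=0$ on this set. Hence $-\bar V\le\|G\|_1$ and $V\ge-2\|G\|_1$. This proves the lower bound on $U$.

Finally, $\|\nabla U\|_{2q}^2\le C_q\|U\|_\infty\|\Delta U\|_q$. For finite $q$ this follows from the Gagliardo-Nirenberg and Calder\'on-Zygmund inequalities. For $q=\infty$ it follows by optimising the radius in the interior gradient estimate.
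\end{proof}

\begin{lem}[Stability]\label{lem:stab}
If $\rho_1,\rho_2\le M$ are probability densities, then
\[
\|E_1-E_2\|_2^2\le M\,W_2^2(\rho_1,\rho_2),\qquad \|U_1-U_2\|_\infty\le CM\|\rho_1-\rho_2\|_\infty .
\]
\end{lem}

\begin{proof}
The difference $w=U_1-U_2$ solves $-\Delta w+qw=\rho_1-\rho_2$, with $q\ge c/M$ by \eqref{screen}. The maximum principle gives the second bound. Testing with $w$ gives $\|\nabla w\|_2\le\|\rho_1-\rho_2\|_{\dot H^{-1}}$. The right side is at most $M^{1/2}W_2(\rho_1,\rho_2)$ by Loeper's inequality \cite[Lemma 3.8]{GPI}.
\end{proof}

\section{Uniqueness for Solutions With Bounded Density}\label{sec:unique}

\begin{prop}\label{prop:unique}
In every dimension, two bounded density solutions on $[0,T]$ with the same datum coincide.
\end{prop}

\begin{proof}
Let $M$ bound both densities. Then $|\Delta U_i|\le M$, so $E_i$ is bounded and log-Lipschitz \cite[Lemma 3.3]{GPI}. As in \cite[Section 4]{GPI}, $f_i$ is therefore the pushforward of $f_0$ by its characteristic flow $(X_i,V_i)$. The quantity
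\[
D(t)=\int\big(|X_1-X_2|^2+|V_1-V_2|^2\big)\,df_0
\]
is finite because the fields are bounded; no moment of $f_0$ is involved. While $D$ is small, the log-Lipschitz bound and Jensen's inequality give $\int|E_1(X_1)-E_1(X_2)|^2df_0\le CD|\log D|^2$. Lemma \ref{lem:stab} gives $\int|E_1(X_2)-E_2(X_2)|^2df_0\le M^2D$. Thus $\dot D\le CD|\log D|$, and $D(0)=0$ implies $D\equiv0$.
\end{proof}

\section{Global Solutions Without Moments}\label{sec:global}

Theorem \ref{thm:global} rests on the following a priori estimate. In this section constants may depend on $T$ and $g$.

\begin{prop}\label{prop:apriori}
Let $d=2,3$, and let $f_0\le2g(|v|)$ be a compactly supported probability density. Then the global solution given by \cite[Theorem 2.1]{GPI} satisfies \eqref{bound}.
\end{prop}

Put $P(t)=1+\int_0^t\|E(s)\|_\infty ds$. Since $f$ is constant along characteristics,
\begin{equation}\label{envelope}
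f(t,x,v)\le2g\big((|v|-P(t))_+\big),\qquad \|\rho(t)\|_\infty\le CP(t)^d .
\end{equation}
By Lemma \ref{lem:screen} it is enough to bound $P(T)$.

\subsection{Two Dimensions}
By \eqref{screen} and \eqref{envelope}, $\dot P\le CP\sqrt{1+\log P}$. Hence $P(T)\le C$.

\subsection{Three Dimensions}
We use the following case of \cite[Theorem 2.3]{Serre}. If $S$ is a bounded, compactly supported field of nonnegative symmetric matrices on $\RR^4$, and its row divergence is a finite measure, then
\begin{equation}\label{serre}
\int(\det S)^{1/3}\le C\|\operatorname{Div}S\|_{\mathcal M}^{4/3}.
\end{equation}
The next lemma is a localised version of the density estimate in \cite{Wang}.

\begin{lem}\label{lem:serre}
Let $I$ be a time interval of length $h$, and let $R\ge1$. Let $B$ be a measurable set of initial points whose characteristics satisfy $|V|\le3R$ on $I$ and $\int_I|E(t,X)|dt\le R$. Let $f_B$ be the pushforward of $f_0\one_B$, with density $\rho_B$ and mass $\mu$. Then
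\[
\int_I\int\rho_B^2\le CR(1+Rh)\mu^{4/3}.
\]
\end{lem}

\begin{proof}
Extend $f_B$ periodically and put $\lambda=1+Rh$. Let $\chi$ be a smooth cutoff equal to one on the unit cube. In the variables $(Rt,x)$ define
\[
S=\one_I(t)\,\chi(x/\lambda)\int(1,v/R)\otimes(1,v/R)\,f_B\,dv .
\]
By the balance laws for mass and momentum, $\operatorname{Div}S$ has three parts. They come from the endpoints of $I$, from the cutoff, and from the force $R^{-2}\rho_BE$. Each has mass at most $C\lambda^3\mu$.

Let $\Gamma$ be the covariance matrix of $f_B(t,x,\cdot)/\rho_B$. For $t\in I$ we have $\det S=\chi^4R^{-6}\rho_B^4\det\Gamma$. By Chebyshev's inequality, half of the local mass lies in an ellipsoid of volume $C\sqrt{\det\Gamma}$. Since $f$ is bounded, $\det\Gamma\ge c\rho_B^2$. Thus \eqref{serre} gives $\lambda^3R^{-1}\int_I\int\rho_B^2\le C(\lambda^3\mu)^{4/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori} for $d=3$]
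Let $\Lambda=1+\log P(T)$. We write $a\lesssim b$ for $a\le e^{C\sqrt\Lambda}b$. For an initial point $(x,v)$ put $N_t=\int_0^t|E(s,X_s)|ds$. Given $t\le T$, consider the sets
\[
B_R=\{R/2<N_t\le R,\ |v|\le2R\},\qquad R=1,2,4,\dots,
\]
with densities $\rho_R$ and masses $\mu_R$. Outside their union, $N_t\le1/2$ or $|v|>2N_t$. In both cases $|V_s|\le\frac32|v|+\frac12$ for $s\le t$, so these particles have bounded density. Hence on $[0,t]$
\begin{equation}\label{split}
\rho\le C+\sum_R\rho_R,\qquad \rho_R\le CR^3,
\end{equation}
and Lemma \ref{lem:serre} applies to each $B_R$.

\emph{Step 1: the first moment of the impulse.} Put $Y(t)=1+\int N_t\,df_0$, so that $\mu_R\le\min(1,2Y(t)/R)$. Let $I=[t-h,t]$ with $h\le1$. Interpolating between $L^1$ and $L^2$ gives
\[
\|\rho_R\|_{L^{3/2}(I\times\TT^3)}\le C\mu_R^{7/9}\big((hR)^{1/3}+(hR)^{2/3}\big).
\]
Since $7/9>2/3$, summation over $R$ yields $\int_I\int\rho^{3/2}\le C(1+hY(t))$. By \eqref{screen} with $q=3/2$,
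\[
Y(t)-Y(t-h)=\int_I\int|E|\rho\le C\sqrt\Lambda\int_I\int\rho^{3/2}\le C\sqrt\Lambda\,(1+hY(t)).
\]
Take $h=c/\sqrt\Lambda$ and iterate. This gives $Y(T)\lesssim1$, and then $\|\rho\|_{3/2}\lesssim1$. From here on $t=T$, and norms are taken over $[0,T]\times\TT^3$.

\emph{Step 2: higher integrability.} Suppose that $\|\rho\|_q\lesssim1$ for some $q\ge3/2$. Then $\|E\|_{2q}\lesssim1$ by \eqref{screen}. H\"older's inequality and Lemma \ref{lem:serre} give
\[
\tfrac12R\mu_R\le\iint|E|\rho_R\lesssim\|\rho_R\|_1^{1-1/q}\|\rho_R\|_2^{1/q}\lesssim\mu_R^{1-1/q}\big(R\mu_R^{2/3}\big)^{1/q}.
\]
Hence $\mu_R\lesssim R^{-3(q-1)}$ and $\|\rho_R\|_2^2\lesssim R^{6-4q}$. For $\tilde q\ge2$, \eqref{split} then gives $\|\rho_R\|_{\tilde q}^{\tilde q}\lesssim R^{3\tilde q-4q}$. For $\tilde q<2$ we interpolate with $L^1$ instead. Summing over $R$, we obtain $\|\rho\|_{\tilde q}\lesssim1$ for every $\tilde q<4q/3$.

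After finitely many steps $\|\rho\|_4\lesssim1$. Since $\|E(t)\|_\infty\le C\|\rho(t)\|_{L^4(\TT^3)}$, we conclude that
\[
P(T)\le\exp\big(C\sqrt{1+\log P(T)}\big).
\]
As $P(T)$ is finite, this bounds it by a constant.
\end{proof}

\subsection{Global Well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Apply Proposition \ref{prop:apriori} to the normalised truncations of $f_0$ to $|v|\le j$. On $[0,T]$ the solutions $f^j$ satisfy \eqref{bound} and have a common bounded integrable majorant, by \eqref{envelope}. They are equicontinuous in time as distributions. Along a subsequence, $f^j(t)\rightharpoonup f(t)$ in $L^1$ for every $t$, and $f$ is weakly continuous. For each $t$ the potentials $U^j(t)$ are bounded in every $W^{2,q}$, so they converge in $C^1$ to the potential of $\rho_f(t)$. We can therefore pass to the limit in the equation and in \eqref{bound}. Uniqueness is Proposition \ref{prop:unique}.
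\end{proof}

\section{Construction of a Singular Solution}\label{sec:blow}

We reverse time and construct a solution on an interval $(0,t_0]$ which is singular at $t=0$. In this direction of time the wells expand and slow the particles down. We prescribe $f$ at $t=0$, transport it in a given potential, and show that the potential it generates lies in the same class. A fixed point theorem then applies.

\subsection{Scales and Admissible Potentials}

Fix $k\ge2$ and let $d=3m$. The letter $A$ denotes positive exponents depending \emph{only on $k$}. We choose, in this order, $\e>0$ small, $m$ large and $Q_0$ large. Constants $C,c$, and those in $O(\cdot)$, may depend on $k,\e,m$, but not on $Q_0$ or on the index $n$ below.

For $n\ge0$ put $Q_n=Q_0^{(9/8)^n}$. We usually omit the index $n$, and use the subscript $+$ for $n+1$. Set
\begin{gather*}
\delta=Q^{-100},\qquad t_n=Q^{-9/4}\delta,\qquad T_n=Q^2\delta,\qquad \ell(t)=Q^{-7/4}(t+\delta),\\
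\sigma=Q^{-1/5},\qquad K=Q^\e,\qquad L=Q^{1/1000},\qquad L_0=Q_0^{1/1000}.
\end{gather*}
The order of our choices allows us to use $K^A\le L$, $Q^AK^{-m}\le1$ and $C\le K$. Note that
\[
T_{n+1}=Q^{-8}t_n,\qquad t_n=Q^{-1/2}\ell(0),\qquad t_{n-1}\le Q^{-90}.
\]
For $n\ge1$ and $j=0,1,2$ let
\[
I_n^j=\big((1+j)t_n,\ T_n-jQ^{-1/2}\ell(T_n)\big).
\]
The \emph{stages} $I_n=I_n^0$ and the \emph{gaps} $[T_n,t_{n-1}]$ partition $(0,t_0]$.

Choose a smooth nondecreasing function $r$ on $[0,T_n]$, equal to $r_*=Q^{3/4}\delta$ on $[0,\delta]$ and constant near $T_n$, with
\begin{equation}\label{r}
r(t)\asymp Q^{3/4}(t+\delta),\qquad |r^{(j)}(t)|\le CQ^{3/4}(t+\delta)^{1-j}\quad(j=1,2,3).
\end{equation}
Then $\ell/r\asymp Q^{-5/2}$ and $r_*=Q^3t_n$.

Write $x=(x^0,x^1,x^2)\in(\RR^m)^3$. Put $(x',b)=(x^1,x^2)$ if $n$ is odd, and $(x',b)=(x^2,x^1)$ if $n$ is even. The corresponding velocities are $(v^0,v',v_b)$, and $v_a=(v^0,v')$. For $1\le i\le m$ let $a_i=(r_*+x_i^0,x'_i)\in\RR^2$, with polar angle $\theta_i$. Define
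\[
y(t,x)=\big(|a_1|-r(t),\dots,|a_m|-r(t),\,b\big)\in\RR^{2m}.
\]
Thus $|y|$ is the distance to a product of $m$ circles, which initially passes through the origin. For $t\in I_n$ let
\[
\Tu(s)=\Tu(t,s)=\{x:|y(t,x)|\le s\ell(t)\},
\]
and let $\Tu(t,s)$ be empty in the gaps. For $t\in I_n$ and $s\le L$ this tube lies in $B(0,CQ^{3/4}T_n)$.

Let $\mathcal A$ be the set of $U\in C((0,t_0];C^{k+1}(\TT^d))$ with the following properties, where the scales are those of the current stage.
\begin{itemize}
\item[(U1)] $|\nabla^jU|\le L_0+L\ell^{-j}\one_{\Tu(L)}$ for $1\le j\le k+1$.
\item[(U2)] $|\partial_{\theta_i}U|+\ell|\nabla\partial_{\theta_i}U|\le\delta^{1/2}$ in $\Tu(L)$, for $1\le i\le m$.
\item[(U3)] For $t\in I_n^2$, the function $W=U-|y|^2/(2\ell^2)$ satisfies $\ell|\nabla W|+\ell^2|\nabla^2W|\le Q^{-1.99}$ in $\Tu(\sigma)$.
\end{itemize}
This set is convex, and closed under convergence locally uniform in $t$. It is nonempty: in each stage, cut off $|y|^2/(2\ell^2)$ smoothly in $y/\ell$ and in time.

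\subsection{The Generations}

Fix an integer $N\ge4/\e$, and for $Y\in\RR^{2m}$ put
\[
p(Y)=\sum_{i=0}^N\frac{(|Y|^2/2)^i}{i!}-\frac{2m}K .
\]
We will see that the density $K\ell^{-2}p(y/\ell)$ produces the well in (U3). We first write $p$ as a superposition of beams. Let $\mathsf e=(1,\dots,1)\in\RR^m$.

\begin{lem}\label{lem:profile}
For small $|\gamma|$ there are functions $h_\gamma(Y,u)\ge0$ on $\RR^{2m}\times\RR^m$, supported in $\{|Y|\le C,\ 1\le|u|\le2\}$, such that
\[
\int_{\RR^m}\int_\RR h_\gamma\big(Y+s(\gamma\mathsf e,-u),u\big)\,ds\,du=p(Y)\qquad\text{for }|Y|\le c .
\]
They are smooth in $(\gamma,Y,u)$, with derivatives bounded independently of $Q$.
\end{lem}

\begin{proof}
Write $Y=(\xi,\beta)\in\RR^m\times\RR^m$. Put $s_u(Y)=\beta\cdot u/|u|^2$ and $\pi_uY=Y+s_u(Y)(\gamma\mathsf e,-u)$. When $Y$ is translated by $s(\gamma\mathsf e,-u)$, the point $\pi_uY$ is unchanged and $s_u(Y)$ decreases by $s$.

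Let $\varphi$ be a smooth radial probability density supported in $1\le|u|\le2$. The operator $\mathcal R_\gamma P=\int P(\pi_u\,\cdot)\varphi(u)\,du$ acts on the polynomials of degree at most $2N$ that are radial in $\beta$. At $\gamma=0$ it multiplies each monomial $\xi^\alpha|\beta|^{2i}$ by a positive number. It is therefore invertible for small $\gamma$.

Let $P_\gamma=\mathcal R_\gamma^{-1}p$. Its coefficients are bounded and $P_\gamma(0)=p(0)\ge1/2$, so $P_\gamma>0$ on a fixed ball. Choose a cutoff $\chi\ge0$ supported in this ball and equal to one near $0$. Choose $0\le\zeta\in C_c^\infty(\RR)$ of integral one. Then $h_\gamma=(\chi P_\gamma)(\pi_uY)\,\zeta(s_u(Y))\,\varphi(u)$ has the required properties.
\end{proof}

Fix $U\in\mathcal A$ and $E=-\nabla U$. Let $\psi$ be a smooth radial probability density supported in the unit ball of $\RR^{2m}$. For $n\ge1$ and $\tau\in I_n^1$, the \emph{pulse} $f^\tau$ is the solution of the linear Vlasov equation with field $E$ specified as follows. Writing $F^\tau(t,X,v)=f^\tau(t,X+(t-\tau)v,v)$, we prescribe
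\[
F^\tau(0,X,v)=\mathsf a\,h_{\dot r(\tau)/Q}\Big(\frac{y(\tau,X)}{\ell(\tau)},\frac{v_b}Q\Big)\psi\Big(\frac{v_a}\sigma\Big),\qquad
\mathsf a=\frac{KQ^{1-m}}{\ell(\tau)^3\sigma^{2m}} .
\]
Lemma \ref{lem:pulse} will show that its characteristics are well defined from $t=0$. \emph{Generation $n$} is $f_n=\int_{I_n^1}f^\tau d\tau$, with density $\rho_n$. Its mass does not depend on $U$, and we will see that it is at most $Q_n^{-1}$.

To make the total mass equal to one, we add a background $f_{\rm bg}\ge0$ transported by $E$. We take $f_{\rm bg}(0)$ independent of $U$, supported in $\{|x|\ge1/4,\ |v|\le1\}$, and bounded by $C$ in $C^k$. Set $f=f_{\rm bg}+\sum_{n\ge1}f_n$.

\begin{prop}\label{prop:density}
We have $\|f(t)\|_{C^k}\le C$ for all $t$, and $|v|\le CQ_{n+1}$ on the support of $f(t)$ for $t\ge t_n$. In the gaps, $\|\rho(t)\|_{C^k}\le C$. For $t\in I_n$,
\begin{align}
|\nabla^j\rho|&\le C+CK\ell^{-2-j}\one_{\Tu(K^2)}\qquad(0\le j\le k),\label{da}\\
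|\partial_{\theta_i}\rho|&\le C+CQ^{-1/2}\delta^{1/2}K\ell^{-2}\one_{\Tu(K^2)}.\label{db}
\end{align}
For $t\in I_n^2$,
\begin{equation}\label{dc}
\rho=K\ell^{-2}\big(p(y/\ell)+O(L^3Q^{-2})\big)\quad\text{in }\Tu(c).
\end{equation}
\end{prop}

The next two subsections prove this. We follow generation $n$ first up to time $t_{n-1}$, and then through the later stages.

\subsection{A Generation Makes Its Well}

Up to time $t_{n-1}$, generation $n$ will remain in a small ball about the origin, so periodicity plays no role. Let
\[
\mathcal S^\tau=\{(X,v):\ |y(\tau,X)|\le C\ell(\tau),\ |v_a|\le2\sigma,\ Q/2\le|v_b|\le3Q\},
\]
where $C$ exceeds the constant of Lemma \ref{lem:profile} by one. For $(X,v)\in\mathcal S^\tau$, $0<t\le t_{n-1}$ and $1\le s\le L$, we claim that
\begin{equation}\label{cross}
X+(t-\tau)v\in\Tu(t,s)\quad\Longrightarrow\quad t\in I_n\ \text{ and }\ |t-\tau|\le Cs\ell(\tau)/Q .
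\end{equation}
Indeed, the point $X+(t-\tau)v$ has $|b|\ge Q|t-\tau|/2-C\ell(\tau)$. If $t\le t_n$, then $\tau-t\ge\tau/2$ and $\ell(\tau)\le Q^{1/2}\tau$, so $|b|\ge Q\tau/8$. All tubes at such times lie in $B(0,t_n)$, and are therefore missed. If $t\in I_n$, compare with $|b|\le s\ell(t)\le s\ell(\tau)+sQ^{-7/4}|t-\tau|$. For $t\ge T_n$ the tube is empty. This proves \eqref{cross}. In that situation we also have $\ell(t)\asymp\ell(\tau)$.

\begin{lem}\label{lem:pulse}
For $0\le t\le t_{n-1}$, the function $F^\tau(t)$ is supported in $\mathcal S^\tau$, and
\[
|\nabla_X^i\nabla_v^jF^\tau|\le C\mathsf a\,\ell(\tau)^{-i}\sigma^{-j}\qquad(i+j\le k).
\]
\end{lem}

\begin{proof}
Write $\ell=\ell(\tau)$. In the variables $(X/\ell,v/\sigma)$, the function $F^\tau(0)/\mathsf a$ is bounded in $C^k$. It is transported by the vector field
\[
\big(-(t-\tau)E/\ell,\ E/\sigma\big),\qquad E=E\big(t,X+(t-\tau)v\big).
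\]
Consider a characteristic as long as it stays in $\mathcal S^\tau$. Near $t=0$ it is far from all tubes, so by (U1) it can be started at $t=0$. By \eqref{cross}, it spends time at most $CL\ell/Q$ in $\Tu(L)$. During that time the vector field and its derivatives up to order $k$ are bounded by $CL/(\ell\sigma)$. At all other times they are bounded by $CL_0(t_{n-1}/\ell+1/\sigma)$. Their time integrals along the characteristic are thus at most
\[
\frac{CL^2}{Q\sigma}+CL_0t_{n-1}\Big(\frac{t_{n-1}}{\ell(0)}+\frac1\sigma\Big)\le Q^{-1/2}.
\]
So characteristics from the initial support never leave $\mathcal S^\tau$. Along them, the flow and its inverse have bounded derivatives up to order $k$ in the rescaled variables.
\end{proof}

\begin{lem}\label{lem:well}
For $t\in(0,t_{n-1}]\setminus I_n$ we have $\|\rho_n(t)\|_{C^k}\le Q^{-1}$. For $t\in I_n$, the estimates \eqref{da}--\eqref{dc} hold with $\rho_n$ in place of $\rho$.
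\end{lem}

\begin{proof}
\emph{Size of the density.} From the constraint on $X_b=b-(t-\tau)v_b$,
\begin{equation}\label{section}
\mathsf a\,\big|\{v:(x-(t-\tau)v,v)\in\mathcal S^\tau\}\big|\le\frac{CKQ}{\ell(\tau)^3}\Big(1+\frac{Q|t-\tau|}{\ell(\tau)}\Big)^{-m}.
\end{equation}
By Lemma \ref{lem:pulse}, the pulses with $Q|t-\tau|>K\ell(\tau)$ contribute at most $Q^AK^{-m}\le Q^{-1}$ to $\|\rho_n\|_{C^k}$. Other pulses occur only if $t\in I_n$. They have $\ell(\tau)\asymp\ell(t)$ and are supported in $\Tu(CK)\subset\Tu(K^2)$. Integrating \eqref{section} in $\tau$ proves \eqref{da} and the first assertion.

\emph{Angular derivatives.} Let $\Omega$ generate the simultaneous rotation of $a_i$ and of its velocity. Then $\Omega f^\tau(0)=0$, $\int\Omega f^\tau dv=\partial_{\theta_i}\int f^\tau dv$, and
\[
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)\Omega f^\tau=\nabla\partial_{\theta_i}U\cdot\nabla_vf^\tau .
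\]
Lemma \ref{lem:pulse} gives $|\nabla_vf^\tau|\le C\mathsf a(1/\sigma+|t-\tau|/\ell(\tau))$. We integrate along characteristics, using (U2) and \eqref{cross} in $\Tu(L)$, and (U1) outside it. For $t\le T_n$ this yields
\[
|\Omega f^\tau|\le C\mathsf a\Big[\frac{\delta^{1/2}L}{Q\sigma}+L_0T_n\Big(\frac1\sigma+\frac{T_n}{\ell(0)}\Big)\Big]\le\mathsf a\,Q^{-1/2}\delta^{1/2}.
\]
Now \eqref{db} follows from \eqref{section} as before.

\emph{Comparison with free transport.} Let $t\in I_n^2$ and $x\in\Tu(c)$, and write $\ell=\ell(t)$. Let $\rho_n^{\rm fr}$ be the density obtained from the same initial data with $E=0$. Duhamel's formula and an integration by parts in $v$, as in \cite{LP}, give
\[
(\rho_n-\rho_n^{\rm fr})(t,x)=-\int_{I_n^1}\!\int\!\int_0^t(t-t')\,[\operatorname{div}_x(Ef^\tau)]\big(t',x-(t-t')v,v\big)\,dt'\,dv\,d\tau .
\]
The integrand vanishes unless $(x-(t-\tau)v,v)\in\mathcal S^\tau$. By \eqref{cross}, this forces $|t-\tau|\le C\ell/Q$. Moreover, the line $x-(t-t')v$ then meets $\Tu(t',L)$ only when $|t-t'|\le CL\ell/Q$. By (U1) and Lemma \ref{lem:pulse}, the integral in $t'$ is at most
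\[
C\mathsf a\big[(L\ell/Q)^2L\ell^{-2}+L_0T_n^2/\ell\big]\le C\mathsf aL^3Q^{-2}.
\]
Using \eqref{section}, we get $|\rho_n-\rho_n^{\rm fr}|\le CK\ell^{-2}L^3Q^{-2}$.

\emph{The free density.} We have $\rho_n^{\rm fr}=\iint F^\tau(0,x-(t-\tau)v,v)\,dv\,d\tau$. Substitute $\tau=t-s\ell/Q$, $v_b=Qu$ and $v_a=\sigma w$, with $w=(w_i)\in(\RR^2)^m$. Only $|s|\le C$ contributes, and all such $\tau$ lie in $I_n^1$. Put $\gamma=\dot r(t)/Q$ and $Y=y(t,x)/\ell$. By \eqref{r},
\[
\ell(\tau)/\ell=1+O(Q^{-11/4}),\qquad \dot r(\tau)/Q=\gamma+O(Q^{-3}),
\]
\[
\frac{y(\tau,x-(t-\tau)v)}{\ell(\tau)}=Y+s(\gamma\mathsf e,-u)-\frac{s\sigma}Q\Big(\Big(\frac{a_i\cdot w_i}{|a_i|}\Big)_{i\le m},0\Big)+O(Q^{-11/4}).
\]
Expand $h_\gamma$ to second order in the term containing $w$. The linear part integrates to zero because $\psi$ is even, and the remainder is $O(Q^{-2})$. Lemma \ref{lem:profile} now gives $\rho_n^{\rm fr}=K\ell^{-2}(p(Y)+O(Q^{-2}))$, which proves \eqref{dc}.
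\end{proof}

\subsection{Motion in the Well}

\begin{lem}\label{lem:trap}
Consider the characteristics which at time $t_n$ satisfy
\begin{equation}\label{entry}
|v'|\le3Q_+,\qquad |v^0|+|v_b|\le4\sigma_+,\qquad |x-t_nv|\le t_n .
\end{equation}
The following hold during stage $n$.
\begin{enumerate}
\item[(i)] They remain in $\Tu(\sigma)$ with $|v|\le CQ_+$, and $|v(T_n)|\le\sigma$.
\item[(ii)] For each $(t,x)$, the velocities of those passing through $x$ lie in a set of measure at most $Q_+^{m/3}$.
\item[(iii)] Along them, the derivatives of orders $1,\dots,k$ of the flow between any two times of $[t_n,T_n]$ are bounded by $Q^A$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $Q_+=Q^{9/8}$ and $\sigma_+=Q^{-0.225}$. Put $R_i=|a_i|$ and $J_i=R_i^2\dot\theta_i$, and regard $W=U-|y|^2/(2\ell^2)$ as a function of $(t,y,\theta)$. The characteristic equations are
\begin{equation}\label{polar}
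\ddot y=-\frac y{\ell^2}+\Phi-\nabla_yW,\qquad \dot J_i=-\partial_{\theta_i}U,\qquad \dot\theta_i=\frac{J_i}{R_i^2}.
\end{equation}
Here $\Phi_i=J_i^2/R_i^3-\ddot r$ for $i\le m$, and the last $m$ components of $\Phi$ vanish.

In $\Tu(\sigma)$ we have $\ell|\nabla W|+\ell^2|\nabla^2W|\le\omega(t)$, where $\omega=Q^{-1.99}$ on $I_n^2$ and $\omega=CL$ on $I_n\setminus I_n^2$. Hence
\begin{equation}\label{omega}
\int_{I_n}\frac\omega\ell\,dt\le CQ^{7/4-1.99}\log Q+CLQ^{-1/2}\le Q^{-0.23}.
\end{equation}
At time $t_n$ we have $r=r_*=Q^3t_n$ and $\dot r=0$. Also $|x^0|,|b|\le2t_n$ and $|x'|\le4Q_+t_n$. Expanding the polar coordinates about $a_i=(r_*,0)$ gives, at this time,
\begin{equation}\label{initial}
|y|\le Ct_n,\quad |\dot y|\le C\sigma_+,\quad J_i=r_*(v_i'+O(1)),\quad \theta_i=\frac{t_n}{r_*}(v_i'+O(1)).
\end{equation}

\emph{(i)} We argue as long as $|y|\le\sigma\ell$ and $|\dot y|\le1$. By (U2),
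\begin{equation}\label{J}
|J(t)-J(t_n)|\le C\delta^{1/2}T_n\le\delta,\qquad |J|\le CQ_+r_* .
\end{equation}
Together with \eqref{r}, this gives
\[
\ell|\Phi|\le C(Q_+^2\ell/r+Q^{-1})\le CQ^{-1/4},\qquad \dot\ell|\Phi|+\ell|\dot\Phi|\le\frac{CQ^{-1/4}}{t+\delta}.
\]
Put $Z=y/\ell-\ell\Phi$ and $H=(|\dot y|^2+|Z|^2)^{1/2}$. Then
\[
\ddot y=-Z/\ell-\nabla_yW,\qquad \dot Z=\dot y/\ell-(\dot\ell/\ell)Z-2\dot\ell\Phi-\ell\dot\Phi .
\]
Since $\dot\ell\ge0$, we obtain $\dot H\le\omega/\ell+CQ^{-1/4}/(t+\delta)$. By \eqref{omega} and \eqref{initial},
\begin{equation}\label{normal}
|\dot y|+|y|/\ell\le C\sigma_+ .
\end{equation}
This is much smaller than $\sigma$, so the estimates persist throughout the stage. They give $|v|\le CQ_+$. At time $T_n$ we have $\dot r=0$, so $|v|\le C\sigma_++CQ_+r_*/r(T_n)\le\sigma$.

\emph{(ii)} By \eqref{J}, $\dot\theta_i=(J_i(t_n)+O(r_*))/r^2$. Put $\lambda(t)=r_*\int_0^tr^{-2}$, so that $\lambda\le CQ^{-3/4}$ and $\lambda(t_n)=t_n/r_*$. Then \eqref{initial} and \eqref{J} give
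\[
\theta_i(t)=\lambda(t)\big(J_i(t)/r_*+O(1)\big).
\]
The position determines $\theta_i$ modulo $2\pi$, and $|J_i|/r_*\le CQ_+$. So $J_i/r_*$ lies in a union of at most $C(1+\lambda Q_+)\le CQ^{3/8}$ intervals of length $C$. The tangential velocity $J_i/R_i$ is obtained from it by multiplication by $r_*/R_i\le2$. The other $2m$ velocity components are confined by \eqref{normal}. The total measure is at most $CQ^{3m/8}\sigma_+^{2m}\le Q_+^{m/3}$.

\emph{(iii)} Let $(y^\sharp,J^\sharp,\theta^\sharp)$ solve the linearisation of \eqref{polar}, and put
\[
D_1=\big(|\dot y^\sharp|^2+|y^\sharp|^2/\ell^2\big)^{1/2},\qquad D_2=|\theta^\sharp|,\qquad D_3=|J^\sharp|/r_* .
\]
By (U2), $|\nabla_y\nabla_\theta W|\le C\delta^{1/2}/\ell$ and $|\nabla_\theta^2W|\le C\delta^{1/2}r/\ell$. Also $\ell^2|J|^2/r^4\le CQ^{-11/4}\le\omega$. Using $\dot\ell\ge0$ again, we find
\begin{align*}
\ell\dot D_1&\le C(\omega D_1+\delta^{1/2}D_2+D_3),\\
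\ell\dot D_2&\le C(D_1+D_3),\\
\ell\dot D_3&\le CQ^3\delta^{1/2}(D_1+D_2).
\end{align*}
Thus $D=D_1+Q^{-2}D_2+Q^2D_3$ satisfies $\dot D\le C(\omega/\ell)D$. By \eqref{omega}, it grows by at most a constant factor.

Changing back to Cartesian coordinates costs a factor $Q^A$. So the differential of the forward flow is bounded by $Q^A$. It is symplectic, so its inverse obeys the same bound. Each higher derivative solves the linearised equation with a source that is polynomial in the lower derivatives and in $\nabla^jE$, $j\le k$. These are bounded by $Q^A$, by induction and (U1). Duhamel's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $n\ge2$. The $b$ coordinate of stage $n$ is the $x'$ coordinate of stage $n-1$. By Lemma \ref{lem:pulse}, on the support of $f_n(t_{n-1})$ we have
\[
|x-t_{n-1}v|=|X-\tau v|\le CQ_nT_n\le t_{n-1}.
\]
This support therefore satisfies \eqref{entry} for stage $n-1$.

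A characteristic covered by Lemma \ref{lem:trap} in stage $j$ leaves that stage with $|v|\le\sigma_j$ and $|x|\le Q_jT_j$. In the following gap the field is bounded by $L_0$. There $|v|\le2\sigma_j$, and at the end of the gap
\[
|x-t_{j-1}v|\le CQ_jT_j+L_0t_{j-1}^2\le t_{j-1}.
\]
So \eqref{entry} holds again for stage $j-1$. By induction, Lemma \ref{lem:trap} applies to generation $n$ in each of the stages $n-1,\dots,1$.

Since $\mathsf a\le Q_n^{A-3m/5}$, Lemma \ref{lem:pulse} gives $\|f_n(t)\|_{C^k}\le Q_n^{A-3m/5}$ for $t\le t_{n-1}$. Stage $j$ and the following gap multiply this norm by at most $Q_j^A$, and $\prod_{j<n}Q_j\le Q_n^8$. The same bound therefore holds for all $t$, with a larger $A$.

For $t\ge t_{n-1}$, the velocity support of $f_n(t,x,\cdot)$ has measure at most $Q_n^{m/3}$. This follows from Lemma \ref{lem:trap}(ii) in the stages and from $|v|\le2\sigma_j$ in the gaps. Hence, for these times,
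\[
\|\rho_n(t)\|_{C^k}\le Q_n^{A-4m/15}\le Q_n^{-1}.
\]
With Lemma \ref{lem:well}, this bound holds for all $n\ge1$ and all $t\notin I_n$. In particular, generation $n$ has mass at most $Q_n^{-1}$.

The background never meets a tube, and $L_0t_0$ is small. So it stays bounded in $C^k$ and supported in $|v|\le2$. Summing over $n$ and using Lemma \ref{lem:well} for the current stage proves the proposition.
\end{proof}

\subsection{The Potential of the Transported Density}

\begin{prop}\label{prop:selfmap}
Let $U\in\mathcal A$, and let $\rho$ be the density of Proposition \ref{prop:density}. The solution of $-\Delta\widetilde U+e^{\widetilde U}=\rho$ satisfies (U1)--(U3).
\end{prop}

\begin{proof}
In the gaps, $\|\rho\|_{C^k}\le C$. Lemma \ref{lem:screen} and elliptic regularity then bound $\widetilde U$ in $C^{k+1}$ by $C\le L_0$. We may therefore fix $t\in I_n$.

For $1\le s\le L$, the intersection of $\Tu(s)$ with a ball of radius $\lambda$ has volume at most $C\lambda^m\min(\lambda,s\ell)^{2m}$. Summation over dyadic $\lambda$ gives, for $\nu=1,2$,
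\[
|\cdot|^{\nu-d}*\one_{\Tu(s)}\le C(s\ell)^\nu\min\{1,s\ell/|y|\}^{2m-\nu}.
\]
In particular, for $j\le k+3$,
\begin{equation}\label{kernel}
|\cdot|^{\nu-d}*\one_{\Tu(K^j)}\le K^A\ell^\nu\one_{\Tu(K^{j+1})}+K^{-m}.
\end{equation}

\emph{Proof of (U1).} The function $\varrho=CK\ell^{-2}\one_{\Tu(K^2)}$ from \eqref{da} has mass at most one. So $C+G*\varrho$ is a supersolution, and \eqref{kernel} gives $\widetilde U\le C$ outside $\Tu(K^3)$. With Lemma \ref{lem:screen},
\begin{equation}\label{exp}
e^{\widetilde U}\le C+CK\ell^{-2}\one_{\Tu(K^3)}.
\end{equation}
We claim that
\begin{equation}\label{ind}
|\nabla^j\widetilde U|\le C+K^A\ell^{-j}\one_{\Tu(K^{j+3})}\qquad(1\le j\le k+1).
\end{equation}
Suppose this is known up to order $j\le k$; for $j=0$ nothing is assumed. Then \eqref{da} and \eqref{exp} give
\[
|\nabla^j(\rho-e^{\widetilde U})|\le C+K^A\ell^{-2-j}\one_{\Tu(K^{j+3})}.
\]
Convolving with $\nabla G$ and using \eqref{kernel} proves \eqref{ind} at order $j+1$. Since $K^A\le L$, (U1) follows.

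\emph{Proof of (U2).} Let $\lambda=Q^3\delta$, so that $\Tu(L)\subset B(0,\lambda/2)$. Put $u=\chi(x/\lambda)\partial_{\theta_i}\widetilde U$, where $\chi=1$ on $B_1$ and $\chi$ is supported in $B_2$. Where the cutoff varies, \eqref{ind} gives $|\partial_{\theta_i}\widetilde U|\le C\lambda$ and $|\nabla\partial_{\theta_i}\widetilde U|\le C$. Since $\partial_{\theta_i}$ commutes with $\Delta$, \eqref{db} yields
\[
|-\Delta u+e^{\widetilde U}u|\le C\lambda^{-1}\one_{B_{2\lambda}}+CQ^{-1/2}\delta^{1/2}K\ell^{-2}\one_{\Tu(K^2)}.
\]
By the maximum principle, $|u|$ is bounded by the Newtonian potential of the right side. Hence $|u|\le K^AQ^{-1/2}\delta^{1/2}$ by \eqref{kernel}. The equation and \eqref{exp} give a bound of the same form for $\ell^2|\Delta u|$. The interior gradient estimate on balls of radius $\ell$ then gives one for $\ell|\nabla u|$. This proves (U2).

\emph{Proof of (U3).} Let $t\in I_n^2$, and measure lengths in units of $\ell$ for the rest of the proof. Put $Y=y/\ell$, $\eta=K^{-1/4}$ and $\mathcal D_j=\{|Y|\le j\eta\}$. Define
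\[
w=\widetilde U-\log(K\ell^{-2}),\qquad w_*=|Y|^2/2 .
\]
In $\mathcal D_4$ we have $\Delta w_*=2m+O(Q^{-5/2})$, and $\eta^{2N}\le Q^{-2}$. By the definition of $p$ and by \eqref{dc}, both $w$ and $w_*$ satisfy there an equation of the form
\[
-K^{-1}\Delta w+e^w=p(Y)+O(L^3Q^{-2}).
\]
The right side exceeds $1/2$. Lemma \ref{lem:screen} gives $-C\log Q\le w\le C$.

For $z_0\in\mathcal D_3$, the function $-2-K|z-z_0|^2/(8d)$ is a subsolution on $B(z_0,\eta)$. It lies below $w$ on the boundary, because $K\eta^2=K^{1/2}$ is much larger than $\log Q$. Hence $w\ge-2$ in $\mathcal D_3$.

It follows that $\phi=w-w_*$ satisfies, in $\mathcal D_3$,
\[
|\phi|\le C,\qquad -\Delta\phi+Kq\phi=O(KL^3Q^{-2}),\qquad e^{-2}\le q\le C .
\]
For $z_0\in\mathcal D_2$, compare $\pm\phi$ on $B(z_0,\eta)$ with the supersolution
\[
CL^3Q^{-2}+Ce^{-cK^{1/4}}\sum_{i=1}^d\cosh\big(e^{-1}\sqrt K\,(z-z_0)_i\big).
\]
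This gives $|\phi|\le CL^3Q^{-2}$ in $\mathcal D_2$, and then $|\Delta\phi|\le CL^4Q^{-2}$ there.

By (U1), already proved for $\widetilde U$, we also have $|\nabla\Delta\phi|\le CL$. Interpolation bounds the H\"older seminorm of $\Delta\phi$, with exponent $1/1000$, by $CL^6Q^{-2}$ on balls in $\mathcal D_2$. Schauder's estimate on balls of radius $\eta$ yields
\[
|\nabla\phi|+|\nabla^2\phi|\le CL^6Q^{-2}\le Q^{-1.99}\quad\text{in }\mathcal D_1 .
\]
Since $\sigma\le\eta$, this proves (U3).
\end{proof}

\subsection{Finite-Time Blow-up}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
We apply the Schauder-Tychonoff theorem to the map $U\mapsto\widetilde U$ on $\mathcal A$, in the Fr\'echet space $C((0,t_0];C^{k+1})$.

On each interval $[t_n,t_0]$, Proposition \ref{prop:density} bounds the $C^k$ norm and the velocity support of $f$, uniformly in $U$. So $\rho$ is bounded in $C^k$ and, by the continuity equation, Lipschitz in time. By Schauder estimates and Lemma \ref{lem:stab}, $\widetilde U$ is bounded in $C^{k+1,1/2}$ and Lipschitz in time with values in $L^\infty$. Interpolation and the Arzel\`a-Ascoli theorem show that the image of $\mathcal A$ is relatively compact. By Proposition \ref{prop:selfmap}, it is contained in $\mathcal A$.

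To check continuity, let $U_j\to U$ in $\mathcal A$. The characteristics of the background and of each fixed generation converge, since near $t=0$ they lie in a region where the fields are uniformly bounded in $C^1$. The masses of the generations are summable, so the total densities converge weakly at each time. Compactness and uniqueness for the elliptic equation give $\widetilde U_j\to\widetilde U$.

There is therefore a fixed point. The corresponding $f$ is a classical solution of VPME on $(0,t_0]$, with mass one. It is bounded in $C^k$ and compactly supported on each $[t_n,t_0]$. By \eqref{dc}, $\|\rho(t)\|_\infty\ge K_n\ell_n(t)^{-2}/2$ for $t\in I_n^2$, and this tends to infinity with $n$.

The function $f(t_0-t,x,-v)$ is the required solution in dimension $d_0=3m$, with $T_*=t_0$. For $d>d_0$, take it independent of the additional space variables, and multiply it by a smooth compactly supported probability density in the additional velocities. Finally, by Proposition \ref{prop:unique}, a bounded density solution on $[0,T_*]$ with the same datum would agree with this one on $[0,T_*)$, which is impossible.
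\end{proof}

\end{document}
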